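# Optimal Regret for Budgeted Auctions with Spacing Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fikioris, Kleinberg, Kolumbus, Kumar, Mansour and Tardos introduced repeated budgeted auctions in which a conversion is worth a concave function $r$ of the time since the previous one. For second-price auctions with all prices revealed, they proved regret $O(\bar c^{-3}\rho^{-4}\log^3T\sqrt{T\log(T/\delta)})$ with probability $1-\delta$. Here $\rho$ is the budget per round and $\bar c$ is the mean conversion rate. We show that the optimal bound is $\Theta\big(\sqrt{T\log(1/\delta)/(\bar c\rho)}\big)$. For their running example $r(\ell)=\sqrt\ell$, we obtain $O(\sqrt{T\log(1/\delta)})$ for every budget and conversion rate. Both bounds extend to first-price auctions with context-independent prices. In second-price auctions, the optimal worst-case rate is attainable, up to a lower-order term, even if prices are revealed only on winning.

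## 1. Introduction

### 1.1 Model

We use the model of [1]. There are $T\ge2$ rounds and a budget $B=\rho T$, with $0<\rho\le1$. Pairs $(x_t,p_t)$, consisting of a context and a highest competing bid $p_t\in[0,1]$, are i.i.d. from an unknown distribution. The context includes a conversion rate $c_t\in[0,1]$ with mean $\bar c$.

The bidder sees $x_t$ and bids $b_t\in[0,1]$, at most her remaining budget. She wins if $b_t\ge p_t$. Her payment $q_t$ is then $p_t$ (second price) or $b_t$ (first price), and it is $0$ if she loses. A win converts with probability $c_t$. Let $Y_t$ indicate a conversion.

The *age* $\ell_t$ starts at $1$, returns to $1$ after a conversion, and otherwise increases by $1$. The total reward is $\mathrm{Rew}=\sum_tY_t\,r(\ell_t)$. The known function $r\not\equiv0$ has $r(0)=0$, and its increments $\Delta_\ell=r(\ell)-r(\ell-1)$ satisfy $1\ge\Delta_1\ge\Delta_2\ge\dots\ge0$. We take $r$ constant beyond $T$ and interpolate it linearly.

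Under *full feedback*, $p_t$ is revealed after every round. Under *censored feedback*, it is revealed only after a win.

Let $\mathrm{OPT}_T$ be the best expected reward of a policy that knows the distribution. Let $g^*$ be the supremum of the long-run average expected reward ($\liminf$) over infinite-horizon policies whose long-run average expected payment ($\limsup$) is at most $\rho$. Then $g^*\le r(1)\le 1$, and $g^*$ is at least the benchmark $\mathtt{OPT}^{\mathtt{inf}}_T$ of [1]. Repeating a $T$-round policy shows that $Tg^*\ge\mathrm{OPT}_T$. We define
$$\mathrm{Reg}=Tg^*-\mathrm{Rew}.$$

As in [1], the bidder knows a positive lower bound $\gamma\le\bar c$; for comparisons, take $\gamma=\bar c$. Put
$$D=\frac1{\gamma\rho},\qquad V=\max_{1\le y\le D}\frac{r(y)^2}{y}\ \le\ r(D)\ \le\ D .$$
The letter $C$ denotes absolute constants.

### 1.2 Previous results

To our knowledge, the best previous bound is the main result of [1]. For second-price auctions with full feedback, it gives, with probability $1-\delta$,
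$$\mathrm{Reg}=O\Big(\bar c^{-3}\rho^{-4}\log^3T\,\sqrt{T\log(T/\delta)}\Big).\tag{1}$$
That paper proves no minimax lower bound, and it leaves first-price auctions open.

Related later work does not improve (1):

- Fikioris et al. [2] study the spacing produced by simple multi-agent dynamics, without a spacing objective.
- Heymann and Sakhi [3] learn age-dependent values in an episodic model without a budget.
- Yu, Bae and Lee [4] obtain $\tilde O(S^2A\sqrt T)$ regret, with further span and Slater factors, for tabular constrained MDPs. They assume known rewards and costs and allow constraint violations.

### 1.3 New results

**Theorem 1 (full feedback).** Consider second-price auctions, or first-price auctions in which $p_t$ is independent of $x_t$. There is an algorithm such that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\mathrm{Reg}\le C\sqrt{TV\log(2/\delta)}\le C\sqrt{\frac{T\log(2/\delta)}{\gamma\rho}}.$$
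In particular, $\mathbb E\,\mathrm{Reg}\le C\sqrt{TV}$.

Bound (1) is vacuous for $B\le T^{7/8}$, whereas ours is $o(T)$ as soon as $\gamma B\to\infty$. If $r(\ell)\le\sqrt\ell$, then $V\le1$, so our bound does not depend on $\rho$ or $\bar c$.

**Theorem 2 (censored feedback).** For second-price auctions and each $\delta\in(0,\frac12]$, there is an algorithm satisfying
$$\mathrm{Reg}\le C\sqrt{TD\log(2/\delta)}+CD\log^2T\,\log(T/\delta),$$
both with probability at least $1-\delta$ and in expectation.

The first term dominates when $T/D\ge\log^5T\log(T/\delta)$. This covers the whole range in which (1) is nontrivial.

**Theorem 3 (lower bounds, under full feedback).**

(a) Let $\gamma\le\frac12$, $\rho\le\frac14$ and $\delta\le e^{-27}$. Let $1\le m\le D/8$ be an integer and let $T\ge16m\log(1/\delta)$. In either auction format, there is an instance with $\bar c\ge\gamma$ and $V=m$ on which every policy has
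$$\mathrm{OPT}_T-\mathrm{Rew}\ge\tfrac1{16}\sqrt{TV\log(1/\delta)}$$
with probability at least $\delta$. For $m=\lfloor D/8\rfloor$, the instance has $\bar c=\gamma$.

(b) There are absolute constants $\rho_0,B_0,c_0>0$ with the following property. If $\rho\le\rho_0$ and $B\ge B_0$, every second-price algorithm has $\mathrm{OPT}_T-\mathbb E\,\mathrm{Rew}\ge c_0\sqrt{T/\rho}$ on some instance with $c_t\equiv1$.

Thus Theorem 1 is optimal in $T,\rho,\bar c,\delta$ simultaneously. Its expected regret is optimal in $T$ and $\rho$, even against the weaker benchmark $\mathrm{OPT}_T$. We do not claim optimality for each individual $r$, or optimality in $\bar c$ for expected regret.

### 1.4 Method

In place of the state reduction and stochastic epochs of [1], we update a pacing multiplier in every round, as in [5, 6], and re-solve a Bellman equation. The usual obstacle to this approach is that the value function moves with the multiplier; see [4]. Lemma 2 bounds this movement with no dependence on the number of states or on a mixing time.

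That bids increase with age was shown in [1], and a shooting method for the unbudgeted Bellman equation appears in [7]. Theorem 2 uses optimistic distribution estimates, as in [8], with confidence widths in the style of [9]. The rare middle price in Theorem 3(b) follows Kleinberg's multi-secretary example; see [10].

## 2. The Bellman equation

For $a\ge0$, let $\phi(a)=\sup\mathbb E[aY-q]$, where the supremum is over one-round bidding rules. This function is convex and $\phi(0)=0$. Bidding $1$ shows that $\phi(a)\ge\gamma a-1$. In a second-price auction, the bid $\min\{1,ca\}$ is optimal, and
$$\phi(a)=\mathbb E(ca-p)^+=\int_0^aW(z)\,dz,\qquad W(z)=\mathbb E\big[c\,\mathbf 1\{p\le cz\}\big].\tag{2}$$
For a function $f$ and $\lambda>0$, write $f_\lambda(u)=\lambda f(u/\lambda)$. Thus $\phi_\lambda(u)=\sup\mathbb E[uY-\lambda q]$.

For any sequence $w$ with $w_0=0$, we have the pathwise identities
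$$w_{\ell_{t+1}-1}=(1-Y_t)w_{\ell_t},\qquad \sum_{t\le n}\Delta_{\ell_t}=\sum_{t\le n}Y_tr(\ell_t)+r(\ell_{n+1}-1).\tag{3}$$

A *model* is a convex function $F$ on $[0,\infty)$ with $F(0)=0$ whose right derivative $F'$ lies in $[\sigma,1]$ for some $\sigma>0$. Fix a cutoff $1\le m\le T$, and let $d_\ell$ be the increments of $r_m(\ell)=r(\min\{\ell,m\})$.

**Lemma 1.** For each model $F$, there is a unique pair $(g,(u_\ell)_{\ell\ge0})$ with $u\ge0$, $u_0=0$, $u_\ell=u_m$ for $\ell\ge m$, and
$$g=d_\ell+u_{\ell-1}-u_\ell+F(u_\ell)\qquad(\ell\ge1).\tag{4}$$
It satisfies
$$0\le u_\ell-u_{\ell-1}\le d_\ell,\qquad 0<g=F(u_m)\le r(1),\qquad u_m\le r(u_m/g).$$

One can think of $u_\ell$ as the marginal value of a conversion at age $\ell$.

*Proof.* Set $F=0$ on the negative reals. Then $\Psi(u)=u-F(u)$ is nondecreasing and 1-Lipschitz. Given $u_m=x\ge0$, equation (4) forces $g=F(x)$ and $u_{\ell-1}=\Psi(u_\ell)+g-d_\ell$. Hence
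$$u_\ell-u_{\ell-1}=\Psi(u_{\ell+1})-\Psi(u_\ell)+d_\ell-d_{\ell+1},$$
which lies in $[0,d_\ell]$ by downward induction. So $x-r(m)\le u_0\le x$. Also, $u_0$ is continuous and strictly increasing in $x$. Exactly one $x$ therefore gives $u_0=0$. Equation (4) at $\ell=1$ gives $g\le r(1)$ and excludes $x=0$.

Let $N=u_m/g\ge1$ and $y_\ell=u_m-u_\ell$. Convexity gives $F(u_\ell)\le u_\ell/N$, so (4) yields $y_{\ell-1}\le d_\ell+(1-1/N)y_\ell$. If $G$ is geometric with mean $N$, Jensen's inequality gives
$$u_m=y_0\le\sum_{\ell\ge1}\Delta_\ell(1-1/N)^{\ell-1}=\mathbb E\,r(G)\le r(N).\qquad\square$$

**Lemma 2 (stability).** Let $\tilde F\le F$ be models with solutions $(\tilde g,\tilde u)$ and $(g,u)$. Let
$$s=\max_{0\le y\le\tilde u_m}\big(y-F^{-1}(\tilde F(y))\big).$$
Then $0\le g-\tilde g\le s$ and $\|\tilde u-u\|_\infty\le s$. Moreover:

(a) If $F=\psi_\lambda$ and $\tilde F=\psi_{\tilde\lambda}$ for a model $\psi$ and $\lambda\le\tilde\lambda$, then $\tilde F\le F$ and $s\le(1-\lambda/\tilde\lambda)\tilde u_m$. In particular, $\tilde u_m\le u_m\tilde\lambda/\lambda$.

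(b) If $\tilde F'\le F'$, then $s\le\int_0^{\tilde u_m}\log(F'/\tilde F')$.

*Proof.* Put $y_\ell=F^{-1}(\tilde F(\tilde u_\ell))$, $s_\ell=\tilde u_\ell-y_\ell\in[0,s]$ and $e_\ell=\tilde u_\ell-u_\ell$. Define
$$h_\ell=\int_0^1F'\big((1-\tau)u_\ell+\tau y_\ell\big)\,d\tau\in[\sigma,1].$$
Both $u_\ell$ and $y_\ell$ are nondecreasing in $\ell$, so $h_\ell$ is nondecreasing. We have $\tilde F(\tilde u_\ell)-F(u_\ell)=h_\ell(e_\ell-s_\ell)$. Subtracting the two copies of (4) gives
$$e_{\ell-1}=(1-h_\ell)e_\ell+h_\ell s_\ell-(g-\tilde g).$$
Iterating gives $e_\ell=\bar s_\ell-(g-\tilde g)N_\ell$, where
$$\bar s_\ell=\sum_{j>\ell}s_jh_j\prod_{\ell<i<j}(1-h_i)\in[0,s],\qquad N_\ell=\sum_{j>\ell}\ \prod_{\ell<i<j}(1-h_i).$$
Monotonicity of $h$ gives $1\le N_\ell\le N_0$. Since $e_0=0$, we have $(g-\tilde g)N_0=\bar s_0\in[0,s]$. So $g-\tilde g$ and both terms of $e_\ell$ lie in $[0,s]$, which proves the first claim.

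Part (a) follows from $F(y\lambda/\tilde\lambda)\le\tilde F(y)\le F(y)$.

For (b), let $y_0=F^{-1}(\tilde F(y))$ and $h=F'(y_0)$. The function $1-\tilde F'/F'$ is at least $(F'-\tilde F')/h$ on $[0,y_0]$ and at least $1-\tilde F'/h$ on $[y_0,y]$. Its integral over $[0,y]$ is therefore at least
$$(F(y_0)-\tilde F(y))/h+y-y_0=y-y_0.$$
Finally, $1-\tilde F'/F'\le\log(F'/\tilde F')$. $\square$

**Lemma 3 (duality).** Let $(g,u)$ solve (4) for a model $F$. For every $\lambda>0$ and $1\le k\le m$,
$$g^*\le g+\lambda\rho+E+\mathbf 1\{k<T\}\frac{2u_k}k,\qquad E=\max_{0\le\ell\le k}\big(\phi_\lambda(u_\ell)-F(u_\ell)\big)\ge0.$$

*Proof.* Let $w\ge0$ be bounded, with $w_0=0$. By (3), under any policy,
$$\sum_{t\le n}\big(Y_tr(\ell_t)-\lambda q_t\big)\le\|w\|_\infty+\sum_{t\le n}\big(\Delta_{\ell_t}+w_{\ell_t-1}-w_{\ell_t}+Y_tw_{\ell_t}-\lambda q_t\big).$$
Hence $g^*\le\lambda\rho+\sup_\ell A_\ell$, where $A_\ell=\Delta_\ell+w_{\ell-1}-w_\ell+\phi_\lambda(w_\ell)$. If $k=T$, take $w=u$.

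Otherwise take $w_\ell=(1-\ell/k)^+u_\ell$. For $\ell\le k$, summing (4) gives $\ell\Delta_\ell\le r(\ell)\le\ell g+u_\ell$. By convexity of $\phi_\lambda$,
$$A_\ell\le\Big(1-\frac\ell k\Big)(g+E)+\frac{\ell\Delta_\ell}k+\frac{u_{\ell-1}}k\le g+E+\frac{2u_k}k.$$
For $\ell>k$, we have $A_\ell=\Delta_\ell\le\Delta_k\le g+u_k/k$. $\square$

We write $g(\psi,\lambda)$ and $u(\psi,\lambda)$ for the solution with $F=\psi_\lambda$.

## 3. A pacing controller

The controller has parameters $n,m,\Lambda,U,R$. Put
$$\theta=\Lambda\rho,\qquad\varepsilon=\frac R{n\theta},\qquad K=\frac R\Lambda=\varepsilon\rho n.$$
It runs for a fixed number $n'\le n$ of rounds, numbered from $1$. It restarts its age counter at $1$, which can only understate the true reward. In round $t$ it receives a model $\psi^t$ determined by the past. We require
$$\varepsilon\le1,\qquad\theta\le U\le\varepsilon R,\qquad r(m)\le R,\qquad u_m(\psi^t,\lambda)\le U\ \text{ for all }t\text{ and }\lambda\le\Lambda.\tag{5}$$

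**In round $t$:**

1. Compute the unspent allowance $S_t=\rho(t-1)-\sum_{s<t}q_s$. Set $\lambda_t=\lambda(S_t)$, where
$$\lambda(S)=\Lambda\max\big\{\varepsilon,\min\{1,e^{1-S/K}\}\big\}.$$
2. Solve (4) for $F_t=\psi^t_{\lambda_t}$, obtaining $(g_t,u^t)$. Set $v_t=u^t_{\ell_t}$.
3. If $S_t<K$, the round is *idle*: set $a_t=0$ and bid $0$. Otherwise it is *active*: set $a_t=v_t/\lambda_t$ and bid at most $\min\{1,c_ta_t\}$.

In second-price auctions, an active bid equals $\min\{1,c_ta_t\}$. The first-price bid is specified in Section 4.

By (5), $a_t\le U/(\varepsilon\Lambda)\le K$. Thus no bid exceeds $S_t$, and the budget is always respected.

Let $\mathbb E_t$ condition on the history before round $t$. Define
$$\Phi_t=\mathbb E_t[v_tY_t-\lambda_tq_t],\qquad G_t=\begin{cases}g_t+\lambda_t\rho-\big(F_t(v_t)-\Phi_t\big)&\text{if $t$ is active},\\ \theta&\text{if $t$ is idle},\end{cases}$$
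$$X=\sum_{t\le n'}Y_tr_m(\ell_t),\qquad J=\sum_{t<n'}\big\|u(\psi^{t+1},\lambda_{t+1})-u(\psi^t,\lambda_{t+1})\big\|_\infty.$$

**Proposition 4.** For each $\kappa\in(0,1]$,
$$(1+\kappa)X\ge\sum_{t\le n'}G_t-9R-J-M,$$
where $\Pr(M>5UL/\kappa)\le e^{-L}$ for all $L>0$.

*Proof.* We use three facts. The function $\log\lambda(S)$ is $1/K$-Lipschitz. Each step satisfies $|S_{t+1}-S_t|\le\max\{\rho,q_t\}\le K$. Finally, $\sum_t(\rho+q_t)\le2\rho n=2K/\varepsilon$.

*Telescoping.* By (3) and (4),
$$d_{\ell_t}=g_t-F_t(v_t)+Y_tv_t+u^t_{\ell_{t+1}-1}-u^t_{\ell_t-1}.$$
The last two terms sum to at least $-\sum_t\|u^{t+1}-u^t\|_\infty$. By Lemma 2(a),
$$\sum_t\|u^{t+1}-u^t\|_\infty\le J+U\sum_t\Big|\log\frac{\lambda_{t+1}}{\lambda_t}\Big|\le J+\frac{2U}\varepsilon\le J+2R.$$
Applying (3) to $r_m$ gives $\sum_td_{\ell_t}\le X+R$. Therefore
$$X\ge\sum_t\big(g_t-F_t(v_t)+Y_tv_t\big)-J-3R.\tag{6}$$

In an idle round, the summand is at least $0=G_t-\lambda_t(\rho-q_t)$. In an active round, put $Z_t=(1+\kappa)Y_tv_t-\lambda_tq_t$. The summand then equals
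$$G_t-\lambda_t(\rho-q_t)+(Z_t-\Phi_t)-\kappa Y_tv_t.$$
Let $M=\sum_{t\text{ active}}(\Phi_t-Z_t)$. Since $v_t\le r_m(\ell_t)$, inequality (6) gives
$$(1+\kappa)X\ge\sum_tG_t-\sum_t\lambda_t(\rho-q_t)-J-3R-M.$$

*Pacing.* For $|S-S_t|\le K$, we have $|\lambda(S)-\lambda_t|\le e\lambda_t|S-S_t|/K$. Also $\lambda_t(\rho-q_t)^2\le U(\rho+q_t)$, because $\lambda_t\rho$ and $\lambda_tq_t$ are at most $U$. As $\rho-q_t=S_{t+1}-S_t$,
$$\sum_t\lambda_t(\rho-q_t)\le\int_0^{\rho n}\lambda(S)\,dS+\frac{eU}{2K}\sum_t(\rho+q_t)\le3\Lambda K+\frac{eU}\varepsilon\le6R.$$

*Concentration.* We have $\lambda_tq_t\le c_tv_t\mathbf 1\{b_t\ge p_t\}$. Hence $|Z_t|\le2U$ and $\mathbb E_tZ_t^2\le5Uv_t\mathbb E_tY_t$. Moreover, $\mathbb E_tZ_t=\Phi_t+\kappa v_t\mathbb E_tY_t$. With $s=\kappa/(5U)$,
$$\mathbb E_te^{-sZ_t}\le1-s\,\mathbb E_tZ_t+s^2\,\mathbb E_tZ_t^2\le1-s\Phi_t\le e^{-s\Phi_t}.$$
Thus $\mathbb Ee^{sM}\le1$, and Markov's inequality gives the tail bound. $\square$

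## 4. Proof of Theorem 1

We need a standard relative deviation bound; compare [11].

**Lemma 5.** Let $\hat H$ be the empirical distribution function of $n$ i.i.d. extended-real variables with distribution function $H$. Fix $\kappa\in(0,1]$ and $L>0$, and let $\beta=6L/(\kappa n)$. With probability at least $1-4e^{-L}$, we have $|\hat H-H|\le\kappa H+\beta$ everywhere.

*Proof.* By the quantile transform, assume that the variables are uniform on $[0,1]$. Let $s_0=3L/(\kappa^2n)$, so that $\beta=2\kappa s_0$. If $s_0>\frac12$, the Dvoretzky–Kiefer–Wolfowitz–Massart inequality $\Pr(\|\hat H-H\|_\infty>\beta)\le2e^{-2n\beta^2}$ suffices [12].

Otherwise, use that $(\hat H(s)-s)/(1-s)$ is a martingale on $[0,s_0]$ and $\hat H(s)/s-1$ is a reverse martingale on $[s_0,1]$. A violation makes the first exceed $\kappa s_0/(1-s_0)$, or the second exceed $\kappa$, in absolute value. By Doob's inequality applied to exponentials, each event obeys the Chernoff bound for $|\hat H(s_0)-s_0|\ge\kappa s_0$. That bound is $2e^{-ns_0\kappa^2/3}=2e^{-L}$. $\square$

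### 4.1 The algorithm

Bid $0$ in round $1$. For $n=1,2,4,\dots$, an epoch covers rounds $n+1,\dots,\min\{2n,T\}$. It builds an estimate $\hat\phi$ from the first $n$ rounds.

- **Second price.** Using independent coins, let $z_s=p_s/c_s$ with probability $c_s$, and $z_s=\infty$ otherwise. Put $\hat\phi(a)=\frac1n\sum_s(a-z_s)^+$.
- **First price.** Let $\hat H$ be the empirical distribution function of the prices. Put $\hat f(y)=\max_{b\in[0,1]}(y-b)\hat H(b)$ and $\hat\phi(a)=\frac1n\sum_s\hat f(c_sa)$. An active bid is the least maximizer for $y=c_ta_t$. It is at most $\min\{1,c_ta_t\}$.

Throughout the epoch, use the model
$$\psi(a)=\max\{\hat\phi(a),\ \gamma a-1,\ a/n\}.$$
Let $R=3\sqrt{nV}$, and let $m$ be the largest integer at most $T$ with $r(m)\le R$. We have $m\ge1$ because $r(1)\le\sqrt V$.

By Lemmas 1 and 2, $g(\lambda)=g(\psi,\lambda)$ is positive, bounded, continuous and nonincreasing. Let $\lambda_0$ solve $g(\lambda_0)=\lambda_0\rho$, and set
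$$\Lambda=2\lambda_0,\qquad\theta=\Lambda\rho,\qquad U=8V/\theta.$$
If $\varepsilon=R/(n\theta)\le1$, run the controller. Otherwise bid $0$ for the whole epoch.

### 4.2 The requirements (5) hold

For $\lambda\le\lambda_0$, we have $g\ge\lambda\rho$ and $g=\psi_\lambda(u_m)\ge\gamma u_m-\lambda$. Hence $N=u_m/g\le2D$. Concavity gives $r(y)^2/y\le2V$ on $[1,2D]$. Lemma 1 now yields
$$u_mg=\frac{u_m^2}{N}\le\frac{r(N)^2}N\le2V.$$
Since $g\ge g(\lambda_0)=\theta/2$, we get $u_m\le4V/\theta$.

For $k\le m$, put $y=\min\{k,N\}$. Then $u_k\le r(y)$ and $r(k)/k\le r(y)/y$, so
$$\frac{u_k}k\le\frac{2V}{r(k)}\qquad(\lambda\le\lambda_0).\tag{7}$$
Lemma 2(a) extends these bounds, at a cost of a factor $2$, to
$$u_m\le U,\qquad\frac{u_m}m\le\frac{4V}{r(m)}\qquad(\lambda\le\Lambda).\tag{8}$$
Finally, $\varepsilon R=9V/\theta\ge U$, and $\theta\le2r(1)\le2\sqrt V$ gives $\theta\le U$.

### 4.3 Regret in one epoch

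Fix $L\ge1$ and put $\eta=\sqrt{VL/n}$. We show that the epoch has regret at most $Cn\eta$ with probability at least $1-9e^{-L}$.

Let $\kappa=\eta/g^*$, which is deterministic. The claim is trivial unless $\kappa$ is below a small absolute constant, so assume that it is. Let $\beta=6L/(\kappa n)=6\eta g^*/V$.

*Estimation.* Let $\chi(a)$ be the true value of $\mathbb E[aY-q]$ under the active bidding rule with multiplier $a$. With probability at least $1-8e^{-L}$, for all $a\geq 0$,
$$(1-\kappa)^2\phi(a)-2\beta a\le\hat\phi(a)\le(1+\kappa)^2\chi(a)+3\beta a.\tag{9}$$

For second-price auctions, $z_s$ has distribution function $W$, and $\chi=\phi$. So (9) follows by integrating Lemma 5 and using (2).

For first-price auctions, let $H$ be the price distribution function. Then $\phi(a)=\mathbb Ef(ca)$, where $f(y)=\sup_b(y-b)H(b)$. Lemma 5, applied to the prices, gives
$$(1-\kappa)f(y)-\beta y\le\hat f(y)\le(1+\kappa)(y-\hat b)H(\hat b)+\beta y,$$
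where $\hat b$ is the chosen maximizer. Next apply Lemma 5 to the variables $-c_s$, and integrate over the level sets of the continuous nondecreasing function $c\mapsto\hat f(ca)\in[0,a]$. This gives
$$|\hat\phi(a)-\mathbb E_c\hat f(ca)|\le\kappa\,\mathbb E_c\hat f(ca)+\beta a.$$
Together these prove (9).

Condition on a history satisfying (9). Since $\hat\phi(a)\le\psi(a)\le\max\{\hat\phi(a),\phi(a),\beta a\}$, there is an absolute constant $C_1\ge1$ such that, for all $\lambda>0$ and $u\ge0$,
$$\max\big\{\phi_\lambda(u)-\psi_\lambda(u),\ \psi_\lambda(u)-\chi_\lambda(u)\big\}\le C_1\Big(\kappa\psi_\lambda(u)+\frac{u\eta g^*}V\Big).\tag{10}$$
We may assume that $\kappa\le1/(128C_1)$.

*The scale $\theta$ is large enough.* Let $k$ be the largest integer at most $T$ with $r(k)\le V/(4C_1\eta)$. Then $k\ge1$, since $4C_1\eta\le g^*\le r(1)$ and $r(1)^2\le V$. Also $k\le m$, since $V/\eta\le R$.

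If $k<T$, then $r(k)\ge r(k+1)/2\ge V/(8C_1\eta)$. In that case (7) gives $2u_k/k\le32C_1\eta\le g^*/4$. Lemma 3 at $\lambda_0$, together with (10) and $u_k\le r(k)$, gives
$$g^*\le\theta+C_1\kappa\theta/2+g^*/4+g^*/4.$$
So $g^*\le3\theta$. Consequently $\varepsilon\le9\kappa\le1$, the controller runs, and $U\le24V/g^*$.

*Every round is nearly optimal.* Let $\lambda\le\Lambda$. At $u=u_\ell$, the right side of (10) is at most $C_1\kappa g(\lambda)+24C_1\eta$. If $m<T$, then $r(m)\ge R/2$, so (8) gives $2u_m/m\le6\eta$. Lemma 3 with $k=m$ yields
$$(1+C_1\kappa)\big(g(\lambda)+\lambda\rho\big)\ge g^*-C\eta.$$
Since $\kappa g^*=\eta$, it follows that $(1-C_1\kappa)(g(\lambda)+\lambda\rho)\ge g^*-C\eta$.

In active rounds, $\Phi_t=\chi_{\lambda_t}(v_t)$, so (10) now gives $G_t\ge g^*-C\eta$. The same holds in idle rounds, because $\theta=g(\lambda_0)+\lambda_0\rho$.

Apply Proposition 4 with $J=0$, $R\le3n\eta$ and $UL/\kappa\le24n\eta$. Except with further probability $e^{-L}$, it gives $(1+\kappa)X\ge n'g^*-Cn\eta$. Hence $X\ge n'g^*-Cn\eta$, as claimed.

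### 4.4 Summing over epochs

In the analysis of epoch $n$, take $L=\log(18T/(\delta n))$. The failure probabilities sum to at most $\delta$. The total regret is at most
$$\sqrt V+C\sum_{n=2^j<T}\sqrt{nV\log\frac{18T}{\delta n}}\le C\sqrt{TV\log(2/\delta)}.$$
The algorithm does not depend on $\delta$, so integrating this tail gives the bound in expectation. $\blacksquare$

**Computation.** The models here and in Section 5 are piecewise linear with polynomially many pieces. Replacing "$=$" by "$\ge$" in (4), for $\ell\le m+1$, and minimizing $g$ is a linear program. Its value is the $g$ of Lemma 1. Indeed, the backward recursion run with any feasible value of $g$ dominates the feasible $u$, and so ends with $u_0\ge0$. Treating $\lambda$ as a variable and imposing $g=\lambda\rho$ gives a linear program for $\lambda_0$. Each round therefore requires at most two linear programs of polynomial size.

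## 5. Proof of Theorem 2

By (2), $\phi(a)$ depends only on $W(z)$ for $z\le a$. Bidding with multiplier $a$ reveals a sample at each of these levels, even after a loss. We can therefore add up estimation errors level by level.

Let $L=\log(4/\delta)$. Assume $T\ge4DL$, since otherwise $\mathrm{Reg}\le T$ suffices. Run the controller once, with
$$n=T,\qquad\Lambda=1/\rho,\qquad U=4D,\qquad R=2\sqrt{TD},$$
and with $m$ the largest integer at most $T$ satisfying $r(m)\le R$. The first three requirements in (5) are immediate. It remains to construct the models.

### 5.1 Confidence bounds

Let $\hat\mu_j$ be the mean of the first $j$ terms of an i.i.d. sequence in $[0,1]$ with mean $\mu$. Set $\hat\mu_0=0$, $\alpha_0=1$, and $\alpha_j^2=\frac4j\log\frac{2T}{\delta j}$ for $1\le j\le 2T$. Define
$$\mu_j^\pm=\max\{0,\sqrt{\hat\mu_j}\pm\alpha_j\}^2,\qquad\mathrm{wd}_j(\mu)=4\sqrt\mu\,\alpha_j+8\alpha_j^2.$$
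Direct summation gives
$$\sum_{j<T}\mathrm{wd}_j(\mu)\le C\sqrt{\mu TL}+C\log T\log(T/\delta).\tag{11}$$

**Lemma 6.** There is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le4\delta\sqrt{\mu/T}+8\delta/T$ such that, for all $0\le j\le T$, both $\mu_j^+-\mu$ and $\mu-\mu_j^-$ lie in $[-\zeta,\ \zeta+\mathrm{wd}_j(\mu)]$.

*Proof.* Sample means form a reverse martingale, so Hoeffding's relative-entropy bound holds in maximal form. Since $\mathrm{kl}(x,\mu)\ge(\sqrt x-\sqrt\mu)^2$,
$$\Pr\Big(\sup_{j\ge N}|\sqrt{\hat\mu_j}-\sqrt\mu|>y\Big)\le2e^{-Ny^2}.$$
Let $Z=\max_{j\le T}(|\sqrt{\hat\mu_j}-\sqrt\mu|-\alpha_j)^+$. Split the indices into blocks $[N,2N)$, where $N\le T$ is a power of $2$. On such a block $\alpha_j\ge\alpha_{2N}$, so
$$\Pr(Z>y)\le\sum_N2(\delta N/T)^2e^{-Ny^2}.$$
Integrating gives $\mathbb EZ^2\le4\delta^2/T$.

Both $\sqrt{\mu_j^+}-\sqrt\mu$ and $\sqrt\mu-\sqrt{\mu_j^-}$ lie in $[-Z,\,2\alpha_j+Z]$. Squaring proves the lemma with $\zeta=2\sqrt\mu Z+2Z^2$. $\square$

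### 5.2 The models

Let $z_0=2/\gamma$, and note that $K/z_0=\sqrt{T/D}\ge2$. For a level $z\in(0,K]$, each round $s$ with $a_s\ge z$ supplies the sample
$$c_s\mathbf 1\{p_s\le c_sz\}\ \text{ if }z\le z_0,\qquad c_s\mathbf 1\{p_s>c_sz\}\ \text{ if }z>z_0.$$
This sample is observable: a win reveals $p_s$, and a loss implies $p_s>c_sa_s\ge c_sz$. The multiplier $a_s$ is fixed before $(x_s,p_s)$ is drawn. So the samples at a fixed level form an initial segment of an i.i.d. sequence.

Let $\mu_z$ be their mean. For $z\le z_0$, it equals $W(z)$. For $z>z_0$, it equals $\bar c-W(z)$, which is at most $1/z$ because $p_s\le1$. Therefore
$$W(z)\ge\bar c/2\quad(z>z_0),\qquad(a-z_0)^+\le2\phi(a)/\bar c.\tag{12}$$

Before round $t$, let $j_t(z)$ be the number of samples at level $z$, and let $\mu_t^\pm(z)$ be their confidence bounds. Let $c_t^+$ be the upper confidence bound computed from $c_1,\dots,c_{t-1}$. Define
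$$w_t(z)=\begin{cases}\mu_t^+(z)&z\le z_0,\\ c_t^+-\mu_t^-(z)&z_0<z\le K,\\ 1&z>K,\end{cases}\qquad\underline w(z)=\begin{cases}1/T&z\le z_0,\\ \gamma/2&z>z_0,\end{cases}$$
$$\bar w_t=\max\big\{\underline w,\ \min\{1,w_1,\dots,w_t\}\big\}.$$
Let $\psi^t$ be the greatest convex minorant of $a\mapsto\int_0^a\bar w_t$. Its slope is given by the isotonic regression formula [13]:
$$(\psi^t)'(z)=\sup_{0\le a\le z}\ \inf_{b>z}\ \frac1{b-a}\int_a^b\bar w_t.$$
This slope is nonincreasing in $t$. It lies in $[\underline w(z),1]$, because $\underline w$ is nondecreasing. Thus $\psi^t$ is a model, and $\psi^t(a)\ge\gamma a/2-1$. For $\lambda\le1/\rho$, the inequality $\psi^t_\lambda(u_m)\le1$ gives $u_m\le2(1+\lambda)/\gamma\le U$. This completes (5).

### 5.3 Analysis

Let $\zeta(z)$ and $\zeta_0$ be the variables of Lemma 6 for level $z$ and for the sequence $(c_s)$. Put $\bar\zeta(z)=\zeta(z)+\zeta_0\mathbf 1\{z>z_0\}$. For $z\le K$,
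$$-\bar\zeta(z)\le\bar w_t(z)-W(z)\le\bar\zeta(z)+\frac1T+\mathrm{wd}_{j_t(z)}(\mu_z)+\mathbf 1\{z>z_0\}\,\mathrm{wd}_{t-1}(\bar c).\tag{13}$$

*Weights.* We weight level $z$ by $\omega(z)=1/(\rho+\phi(z))$. On $[0,z_0]$, we have $\int\omega^2W\le1/\rho$, since $\phi'=W$. For $z>z_0$, we have $\omega(z)\le2/(\gamma z)$ and $\mu_z\le1/z$. Cauchy–Schwarz on the first range and direct integration on the second give
$$\int_0^K\omega(z)\sqrt{\mu_z}\,dz\le\sqrt{\frac{z_0}\rho}+\frac4{\gamma\sqrt{z_0}}\le5\sqrt D,\qquad\int_0^K\omega\le D\Big(2+\log\frac TD\Big)\le2\sqrt{TD}.\tag{14}$$
Define
$$\Xi=\int_0^K\omega(z)\zeta(z)\,dz+\frac{2\zeta_0}{\bar c}.$$
Lemma 6, (14) and Fubini's theorem give $\mathbb E\Xi\le C\delta\sqrt{D/T}$. By (12) and the monotonicity of $\omega$,
$$\int_0^{\min\{a,K\}}\bar\zeta\le\Xi\,\big(\rho+\phi(a)\big).\tag{15}$$
Suppose for now that $\Xi\le\frac13$.

*Optimism.* By (13) and (15), the convex function $(1-\Xi)\phi-\Xi\rho$ lies below $\int_0^a\bar w_t$. Hence it lies below $\psi^t$. So whenever $\lambda\rho\le1$ and $\lambda\psi^t(a)\le1$, we have $\lambda\phi(a)\le2$, and therefore
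$$\lambda\big(\phi(a)-\psi^t(a)\big)\le3\Xi,\qquad\lambda\le3\omega(z)\ \text{ for all }z\le a.\tag{16}$$
This applies to every $a=u^t_\ell/\lambda_t$ with $\lambda=\lambda_t$.

If $m<T$, then $m\ge r(m)\ge R/2$. Lemma 3 with $k=m$ thus gives
$$g_t+\lambda_t\rho\ge g^*-3\Xi-8\sqrt{D/T}.$$
In idle rounds, $G_t=1\ge g^*$.

*Estimation error.* In an active round, $F_t(v_t)-\Phi_t\le\lambda_t\int_0^{a_t}(\bar w_t-W)$. By (12), (13), (15) and (16), this is at most
$$3\Xi+\frac UT+3\int_0^{a_t}\omega(z)\,\mathrm{wd}_{j_t(z)}(\mu_z)\,dz+\frac4{\bar c}\,\mathrm{wd}_{t-1}(\bar c).$$
For fixed $z$, the counts $j_t(z)$ in rounds with $a_t\ge z$ are distinct. Exchanging the sum over $t$ with the integral, and using (11) and (14), gives
$$\sum_{t\text{ active}}\big(F_t(v_t)-\Phi_t\big)\le3T\Xi+C\sqrt{TDL}+CD\log^2T\log(T/\delta).$$

*Movement of the model.* Slopes decrease with $t$ and stay in $[1/T,1]$. Also $u^t_m/\lambda_t\le K$. Lemma 2(b) and (16) give
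$$J\le3\int_0^K\omega(z)\sum_{t<T}\log\frac{(\psi^t)'(z)}{(\psi^{t+1})'(z)}\,dz\le CD\log^2T.$$

*Conclusion.* Apply Proposition 4 with $\kappa=\sqrt{DL/T}$. Since $X\le T$,
$$\mathrm{Reg}\le6T\Xi+M^++C\sqrt{TDL}+CD\log^2T\log(T/\delta).$$
If $\Xi>\frac13$, this holds trivially, because $\mathrm{Reg}\le T$.

By Markov's inequality, $T\Xi\le C\sqrt{TD}$ except with probability $\delta/2$. Also $M\le20\sqrt{TDL}$ except with probability $\delta/4$. This proves the high-probability bound. The bound in expectation follows from the estimate of $\mathbb E\Xi$ and from $\mathbb EM^+\le5U/\kappa$. $\blacksquare$

## 6. Proof of Theorem 3

### 6.1 Part (a)

Take $r(\ell)=\min\{\ell,m\}$, so that $V=m$. Use the constant conversion rate $c=\max\{\gamma,1/(4m)\}\le\frac12$ and the constant price $p=8mc\rho\le1$. If $m=\lfloor D/8\rfloor$, then $1/(4m)\le4\gamma\rho\le\gamma$, so $c=\gamma$.

At most $k=\lfloor T/(8mc)\rfloor\le T/2$ wins are affordable. Draw their conversion coins in advance, and let $N\sim\mathrm{Bin}(k,c)$ count the successes. Every policy earns at most $mN$. With $L=\log(1/\delta)\ge27$, the mean $\mu=kc$ satisfies
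$$L\le\frac T{16m}\le\mu\le\frac T{8m}.$$

Consider the policy that bids $p$ whenever the age is at least $m$ and the bid is affordable. It completes all $k$ wins within $k+(N+1)m$ rounds. This is at most $T$ when $N\le3\mu$. When $N>3\mu$, we have $N\le3(N-\mu)^2/(4\mu)$. Hence
$$\mathrm{OPT}_T\ge m\,\mathbb E\big[N\mathbf 1\{N\le3\mu\}\big]\ge m(\mu-1).$$

The reverse Chernoff bound of Klein and Young [14] states that $\Pr(N\le(1-\epsilon)\mu)\ge e^{-9\epsilon^2\mu}$ when $c,\epsilon\in(0,\frac12]$ and $\epsilon^2\mu\ge3$. Take $\epsilon^2=L/(9\mu)$. With probability at least $\delta$,
$$\mathrm{OPT}_T-\mathrm{Rew}\ge m\big(\tfrac13\sqrt{\mu L}-1\big)\ge\tfrac14m\sqrt{\mu L}\ge\tfrac1{16}\sqrt{TmL}.\qquad\blacksquare$$

### 6.2 Part (b)

We construct two nearby distributions that call for different decisions at a rare middle price.

**The instances.** Let $k$ be a positive multiple of $20$. Let $A$ be a large absolute constant, and assume that $T/k$ is sufficiently large in terms of $A$. Put
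$$r(\ell)=\tfrac12\big(\min\{\ell,k\}+\min\{\ell,2k\}\big),\qquad w=\frac{10^{-4}}k,\qquad\nu=\frac A{\sqrt{kT}}\le\frac w{34}.$$
Under $P_\pm$, the price is $0$ with probability $w\pm16\nu$, is $\frac12$ with probability $\nu$, and is $1$ otherwise. All wins convert. The budget rate is $h(w)$, where
$$h(y)=\Big(\sum_{i=1}^{2k}(1-y)^{-i}\Big)^{-1}.$$

We prove a lower bound of order $\sqrt{kT}$. This suffices for a given small $\rho$: take the largest admissible $k\le1/(3\rho)$, and multiply the prices and the budget by $\rho/h(w)\le1$.

Call a block of $4k$ consecutive rounds *clean* if all its prices are $1$. A given block is clean with probability at least $0.999$.

**Dual solutions.** Let $(\sigma_+,k_+)=(\frac12,k)$ and $(\sigma_-,k_-)=(0,2k)$. Fix a sign. For $\lambda\in[0,2k]$, put
$$F(u)=\mathbb E_\pm(u-\lambda p)^+,\qquad g=\sigma_\pm+F(\lambda),\qquad u_\ell=\lambda+\sigma_\pm\mathbf 1\{\ell\ge2k\}\quad(\ell\ge k_\pm).$$
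Since $F$ has slope $1$ above $\lambda$, equation (4) with $d_\ell=\Delta_\ell$ holds for $\ell>k_\pm$. Define the earlier $u_\ell$ backwards by (4):
$$u_\ell-u_{\ell-1}=\Delta_\ell-\sigma_\pm-\big(F(\lambda)-F(u_\ell)\big).$$
Here $\Delta_\ell-\sigma_\pm\ge\frac12$ and $F(\lambda)\le2w\lambda\le4\cdot10^{-4}$. By downward induction, each increment is between $0.999$ and $1$ times $\Delta_\ell-\sigma_\pm$.

By continuity, some $\lambda=\lambda_\pm$ gives $u_0=0$. Up to factors in $[0.999,1]$, we then have
$$\lambda_+=k/2,\qquad\lambda_-=3k/2,\qquad u^+_\ell=\ell/2,\qquad u^-_\ell=\ell\qquad(\ell\le k).$$
Define the gap of bid $b$ at age $\ell$ by
$$\Gamma_\pm(\ell,b)=F(u^\pm_\ell)-\mathbb E_\pm\big[(u^\pm_\ell-\lambda_\pm p)\mathbf 1\{p\le b\}\big]\ge0.$$
By (3) and (4), any policy with total payment $Q$ satisfies
$$\mathbb E_\pm\mathrm{Rew}=Tg_\pm+\lambda_\pm\mathbb E_\pm Q-\mathbb E_\pm\sum_t\Gamma_\pm(\ell_t,b_t)+O(k).\tag{17}$$

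**A learner accumulates gaps.** The values above imply three bounds on $\Gamma=\Gamma_++\Gamma_-$.

- If $\ell\ge2k$ and $b<1$, then $\Gamma\ge\Gamma_+\ge\frac14$.
- If $\ell\le0.65k$ and $b=1$, then $\Gamma\ge\Gamma_-\ge k/2$.
- If $0.6k\le\ell\le0.65k$, then $\Gamma\ge0.04\nu k$ for every $b$. Indeed, $u^+_\ell-\lambda_+/2$ and $\lambda_-/2-u^-_\ell$ both exceed $0.04k$.

Consider a clean block. If there is no win in its first $3k$ rounds, the first case occurs at least $k$ times. Otherwise the age resets. Then either the second case occurs within the block, or the age passes through all of $[0.6k,0.65k]$. So every clean block contributes at least $0.002\nu k^2$ to $\sum_t\Gamma(\ell_t,b_t)$.

We have $\mathrm{KL}(P_+\|P_-)\le C\nu^2/w\le CA^2/T$. Take $n=\lfloor c_1T/A^2\rfloor$, with $c_1>0$ a small absolute constant. By Pinsker's inequality, the two laws of the first $n$ rounds are within total variation distance $\frac14$. Integrating against the minimum of these two laws gives
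$$\mathbb E_+\sum_t\Gamma_++\mathbb E_-\sum_t\Gamma_-\ge0.74\Big\lfloor\frac n{4k}\Big\rfloor\cdot0.002\nu k^2\ge\frac{2c_2\sqrt{kT}}A$$
for an absolute constant $c_2>0$. By (17) and $Q\le B$, for at least one sign,
$$\mathbb E_\pm\mathrm{Rew}\le Tg_\pm+\lambda_\pm B-c_2\sqrt{kT}/A+Ck.\tag{18}$$

**Policies with no gaps.** Let $\pi_j$ bid $1$ at ages $\ell\ge j$. At smaller ages, it bids $\frac12$ if $u^\pm_\ell\ge\lambda_\pm/2$, and $0$ otherwise. All gaps vanish for $\pi_k$ and $\pi_{2k}$ under $P_+$. All gaps vanish for $\pi_{2k}$ and $\pi_{4k}$ under $P_-$.

A *cycle* runs from age $1$ to the next win. Let $s_j$ be the mean payment of a cycle of $\pi_j$ divided by its mean length. Cycles have length at most $j$ and payment at most $1$, and both equalities hold with probability at least $0.999$. So $js_j\in[0.99,1.01]$.

If the middle price is replaced by $1$, then $s_{2k}$ becomes exactly $h(w\pm16\nu)$. This replacement alters a cycle with probability at most $2k\nu$, so it changes $s_{2k}$ by at most $3\nu$. Differentiation shows that $\frac14\le-h'\le1$ on $[0,2w]$. As $\nu T=A\sqrt{T/k}$,
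$$A\sqrt{T/k}\le\pm(B-Ts_{2k})\le19A\sqrt{T/k}.\tag{19}$$

From any initial age, the payment $Q_n$ of $\pi_j$ over $n$ rounds satisfies
$$\|Q_n-ns_j\|_4\le C\sqrt{n/k+1}.\tag{20}$$
To see this, assign to each cycle its payment minus $s_j$ times its length. These variables are i.i.d., centered, and bounded by $2$ in absolute value. Up to $O(1)$, the quantity $Q_n-ns_j$ is their sum over the $N$ cycles started in these rounds. The count $N$ is a stopping time. Each cycle has length at least $k$ with probability at least $0.999$, so $\mathbb EN^2\le C(n/k+1)^2$. Burkholder's inequality bounds the fourth moment of the sum by $C\,\mathbb EN^2$, which proves (20).

**An informed policy.** First ignore the budget. Let $\tau=\lceil T/A^6\rceil$. Run $\pi_{2k}$ for $T-\tau$ rounds, paying $(T-\tau)s_{2k}+\xi$. Continue with $\pi_{2k}$, but use $\pi_j$ in the last $i\le\tau$ rounds, where $j=k$ under $P_+$ and $j=4k$ under $P_-$. Choose $i$ at time $T-\tau$ to bring the projected payment
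$$Ts_{2k}+\xi+i(s_j-s_{2k})$$
as close to $B$ as possible.

We have $\pm(s_j-s_{2k})\in[\frac1{5k},1]$, and $\tau/(5k)\ge20A\sqrt{T/k}$ since $T/k$ is large. By (19), the projection misses $B$ by at most $1+(|\xi|-A\sqrt{T/k})^+$. Apply (20) to $\xi$ and to the last $\tau$ rounds, and use $(|\xi|-y)^+\le\xi^4/y^3$. This gives
$$\mathbb E|Q-B|\le C\sqrt{T/k}/A^3+C.$$

To make the policy feasible, bid $0$ after the first round $t_0$ at which its total payment exceeds $B-1$. Set $t_0=T$ if there is no such round. This loses at most $T-t_0+2k$ in reward. The unmodified policy pays at least $1$ in each clean block after $t_0$, so
$$\mathbb E(Q-B+1)^+\ge0.999\,\mathbb E\Big\lfloor\frac{T-t_0}{4k}\Big\rfloor.$$
The expected loss is therefore at most $Ck(\mathbb E|Q-B|+1)$. The unmodified policy has no gaps, so (17) gives, for both signs,
$$\mathrm{OPT}_T\ge Tg_\pm+\lambda_\pm B-C\sqrt{kT}/A^3-Ck.$$

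Comparing with (18), the learner's expected shortfall on one of the two instances is at least
$$\Big(\frac{c_2}A-\frac C{A^3}\Big)\sqrt{kT}-Ck.$$
Fix $A$ large, and then take $B_0$ large. The shortfall is $\Omega(\sqrt{kT})=\Omega(\sqrt{T/\rho})$. $\blacksquare$

## References

1. G. Fikioris, R. Kleinberg, Y. Kolumbus, R. Kumar, Y. Mansour, É. Tardos. Learning in budgeted auctions with spacing objectives. EC 2025; arXiv:2411.04843.
2. G. Fikioris, R. Kleinberg, Y. Kolumbus, Y. Mansour, É. Tardos. Robust temporal guarantees in budgeted sequential auctions. arXiv:2602.17916, 2026.
3. B. Heymann, O. Sakhi. Learning to bid in repeated second-price auctions with dynamic values and aggregated feedback. arXiv:2605.28133, 2026.
4. K. Yu, S. Bae, D. Lee. Learning infinite-horizon average-reward CMDPs via state augmentation. arXiv:2609.39093, 2026.
5. S. Balseiro, Y. Gur. Learning in repeated auctions with budgets: regret minimization and equilibrium. *Management Science*, 2019.
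6. S. Balseiro, H. Lu, V. Mirrokni. The best of many worlds: dual mirror descent for online allocation problems. *Operations Research*, 2023.
7. B. Heymann, A. Gilotte, R. Chan-Renous. Repeated bidding with dynamic value. Preprint, 2023.
8. A. Agarwal, R. Ghuge, V. Nagarajan. Semi-bandit learning for monotone stochastic optimization. FOCS 2024.
9. J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT 2009.
10. A. Arlotto, I. Gurvich. Uniformly bounded regret in the multi-secretary problem. *Stochastic Systems*, 2019.
11. G. Shorack, J. Wellner. *Empirical Processes with Applications to Statistics*. Wiley, 1986.
12. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability*, 1990.
13. T. Robertson, F. Wright, R. Dykstra. *Order Restricted Statistical Inference*. Wiley, 1988.
14. P. Klein, N. Young. On the number of iterations for Dantzig–Wolfe optimization and packing-covering approximation algorithms. *SIAM Journal on Computing*, 2015.
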